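\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{con}[thm]{Conjecture}

\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\secat}{secat}
\DeclareMathOperator{\Map}{Map}

\title{Rudyak's Conjecture for Normal Maps:\\ the Dranishnikov--Scott Theorem without Surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the following theorem of Dranishnikov and Scott from the Freudenthal suspension theorem.
\begin{thm}\label{main}
Suppose that $M$ and $N$ are closed smooth manifolds, that $N$ is $(r-1)$-connected with $r\ge1$, and that $\dim N\le 2r\cat N-3$. If there is a degree one normal map $f:M\to N$, then $\cat M\ge\cat N$.
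\end{thm}
\end{abstract}

\section{Introduction}

\begin{defn}
A space $X$ has Lusternik--Schnirelmann category $\cat X\le q$ if it is a union of $q+1$ open sets whose inclusions into $X$ are null-homotopic.
\end{defn}

Throughout, $M$ and $N$ are closed connected $n$-manifolds. They are smooth and oriented, except in Remark~\ref{PL}. Rudyak~\cite{Ru1} proposed the following.

\begin{con}[Rudyak's Conjecture]
The existence of a degree one map $M\to N$ implies that $\cat M\ge\cat N$.
\end{con}

Using stable cohomotopy, he confirmed this for stably parallelizable manifolds when $N$ is $(r-1)$-connected and $n\le 2r\cat N-4$. Dranishnikov and Scott~\cite{DSc} extended his result to Theorem~\ref{main}. They reduce the theorem to showing that a Ganea fibration over $N$ has a section once $f$ lifts to it, and they obtain the section from Wall's main theorem of surgery. To make the surgery obstruction vanish, they modify $M$ and pass to $f\#\bar f$, which requires the formula for the category of a connected sum~\cite{DSa}. Dimensions $n\le4$ are covered by a separate result~\cite{Ru2}. Scott~\cite{Sc} adapted the method to sectional category, with the vanishing of the surgery obstruction as a hypothesis.

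We keep the reduction to the Ganea fibration and construct the section directly. The Pontryagin collapse onto a neighborhood of $M$ gives a map to $S^k$ from a sphere bundle over $N$, of degree $\pm1$ on the fibers. After $S^k$ is joined fiberwise with the Ganea fibration, a lift of $f$ contracts this map along straight lines. Freudenthal's theorem turns the contraction into a section. No surgery, $L$-groups or connected sums are used, and all dimensions are treated at once.

The tools are classical. Lemma~\ref{collapse} is a form of the familiar passage from normal maps to fiber homotopy trivializations, associated with Sullivan and Browder (see~\cite{B}). Fiberwise stabilization of Ganea fibrations is due to Scheerer, Stanley and Tanr\'e~\cite{SST}. The space $E'$ in Lemma~\ref{section} is a twisted version of Vandembroucq's model for it, and the desuspension step is the one used in~\cite{V,FV} to prove $Q\mathrm{cat}=\mathrm{cat}$ in the same range of dimensions. The same step underlies the stable cohomotopy Euler class of Becker, Larmore and Crabb (see~\cite[\S3]{KW}). Our contribution is to link these two constructions by the homotopies~\eqref{homotopies}. We prove what we need of both.

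\section{Preliminaries}

\subsection{Joins and Ganea fibrations}\label{ganea}
Points of a join are written as sums $\sum t_ie_i$. We use Milnor's topology, in which a map to a join is continuous if each $t_i$ is continuous and each $e_i$ is continuous where $t_i>0$. Given Hurewicz fibrations $E_i\to N$, the sums whose terms all lie over one point of $N$ form their \emph{fiberwise join}. It is again a Hurewicz fibration, since paths can be lifted term by term.

The Ganea fibration $G_q(N)\to N$ is the fiberwise join of $q+1$ copies of the based path fibration $PN\to N$. Its fiber is the join of $q+1$ copies of $\Omega N$. A join of $q+1$ nonempty $(r-2)$-connected spaces is $(r(q+1)-2)$-connected~\cite{M1}, and this applies to the fiber when $N$ is $(r-1)$-connected.

\begin{prop}[Schwarz~\cite{Sch}]\label{schwarz}
If $\cat M\le q$, then every map $f:M\to N$ lifts to $G_q(N)$. If $G_q(N)\to N$ has a section, then $\cat N\le q$.
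\end{prop}

\begin{proof}
A map to $N$ lifts to $PN$ exactly when it is null-homotopic. So if $\cat M\le q$, then $f$ has lifts $e_0,\dots,e_q$ to $PN$ over the members of an open cover. A subordinate partition of unity gives the lift $\sum t_ie_i$. Conversely, if $\sum t_ie_i$ is a section, then the open sets $\{t_i>0\}$ cover $N$ and their inclusions lift to $PN$.
\end{proof}

\subsection{Normal maps of degree one}
As in~\cite{DSc}, we call $f:M\to N$ \emph{normal} if $\tau_M\oplus f^*\nu$ is stably trivial for some vector bundle $\nu$ over $N$. When $f$ has degree one, the identity $f_*(f^*u\frown[M])=u\frown[N]$ and Poincar\'e duality show that $f^*$ is injective on $H^*(N;\mathbb Z_2)$.

\subsection{The suspension theorem}
An \emph{$m$-equivalence} is a map that is bijective on $\pi_i$ for $i<m$ and surjective on $\pi_m$. Freudenthal's theorem~\cite[Corollary 4.24]{H}, applied repeatedly, says that for a $c$-connected CW complex $F$, $c\ge0$, the natural map $F\to\Omega^j\Sigma^jF$ is a $(2c+1)$-equivalence for every $j$. We restate this without base points.

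\begin{prop}\label{freud}
Let $F$ be $c$-connected, $c\ge0$, and let $\psi:S^k\to S^k$, $k\ge1$, have degree $\pm1$. Let $F'$ be the space of maps $D^{k+1}\to S^k*F$ that extend $\psi$. Then the map
$$\iota:F\to F',\qquad \iota(e)(tz)=t\psi(z)+(1-t)e\qquad(z\in S^k,\ 0\le t\le1),$$
is a $(2c+1)$-equivalence.
\end{prop}

\begin{proof}
The space $F'$ is a fiber of the fibration $\Map(D^{k+1},Y)\to\Map(S^k,Y)$, where $Y=S^k*F$. A weak equivalence of targets $Y$ induces a weak equivalence of such fibers. We may therefore replace $F$ by a CW approximation and $Y$ by the corresponding CW join, which has the same weak homotopy type.

Take a vertex $e_0\in F$. Collapsing the disk $S^k*e_0$ is a homotopy equivalence $Y\to S^{k+1}\wedge F$, where $S^{k+1}=D^{k+1}/S^k$. It sends $S^k$ to the base point, so it induces a weak equivalence $F'\to\Omega^{k+1}\Sigma^{k+1}F$. This carries $\iota(e)$ to the map $u\mapsto\bar\psi(u)\wedge e$, where $\bar\psi:S^{k+1}\to S^{k+1}$ is the suspension of $\psi$. Since $\bar\psi$ is a homotopy equivalence, the assertion is Freudenthal's theorem.
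\end{proof}

\section{Main Result}

A subscript $x$ will denote the fiber over $x\in N$.

\begin{lemm}\label{collapse}
For a degree one normal map $f:M\to N$ there are an $S^k$-bundle $\pi:S\to N$, $k\ge 1$, an open subset $U=M\times\mathbb R^k$ of $S$, and a map $\varphi:S\to S^k$ such that
\begin{enumerate}
\item[\rm(a)] $\pi|_{M\times0}$ is homotopic to $f$;
\item[\rm(b)] $\varphi$ has a constant value $v_0$ outside $M\times D^k$;
\item[\rm(c)] $\varphi$ has degree $\pm1$ on each fiber $S_x$.
\end{enumerate}
\end{lemm}

\begin{proof}
Make $f$ smooth by a homotopy. Choose a vector bundle $\eta=\eta'\oplus\mathbb R^{2n+1}$ over $N$ with $\tau_N\oplus\nu\oplus\eta$ trivial. Let $k$ be its rank and $S$ its fiberwise one-point compactification. An embedding $j:M\to\mathbb R^{2n+1}$ gives an embedding $m\mapsto(0_{f(m)},j(m))$ of $M$ in $S$ that covers $f$. Its normal bundle $\gamma$ satisfies
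\begin{equation}\label{normal}
\tau_M\oplus\gamma\cong f^*(\tau_N\oplus\eta).
\end{equation}
Adding $f^*\nu$ to both sides shows that $\gamma$ is stably trivial. It is then trivial, because $k>n$. Let $U=M\times\mathbb R^k$ be a tubular neighborhood. Let $\varphi:S\to D^k/\partial D^k=S^k$ be the Pontryagin map, which is the projection on $M\times D^k$ and sends everything else to the base point $v_0$. Then (a) and (b) hold.

By~\eqref{normal} we have $f^*w_1(\eta)=w_1(M)+f^*w_1(N)=0$. Hence $w_1(\eta)=0$, and $S$ is orientable. Let $a\in H^n(N;\mathbb Z)$ and $b\in H^k(S^k;\mathbb Z)$ be generators. The classes $\pi^*a$ and $\varphi^*b$ are Poincar\'e dual, up to sign, to the regular preimages $S_x=\pi^{-1}(x)$ and $M=\varphi^{-1}(0)$. So, up to sign,
\[
\deg(\varphi|_{S_x})=\langle\varphi^*b,[S_x]\rangle=\langle\pi^*a\smile\varphi^*b,[S]\rangle=\langle\pi^*a,[M]\rangle=\deg f=1.\qedhere
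\]
\end{proof}

\begin{lemm}\label{section}
Let $p:E\to N$ be a Hurewicz fibration with $c$-connected fibers, where $n\le2c+1$. If a degree one normal map $f:M\to N$ lifts to $E$, then $p$ has a section.
\end{lemm}

\begin{proof}
The inequality forces $c\ge0$. Take $\pi$, $U$ and $\varphi$ from Lemma~\ref{collapse}. Let $J\to N$ be the fiberwise join of $N\times S^k$ and $E$, so that $J_x=S^k*E_x$. We regard $\varphi$ and the constant $v_0$ as maps $S\to N\times S^k\subset J$ over $N$. Let $D\to N$ be the mapping cylinder of $\pi$, a $D^{k+1}$-bundle with boundary $S$.

We first extend $\varphi$ over $D$. By (a), the map $\pi|_U$ is homotopic to $f\circ\mathrm{pr}_M$, so it has a lift $\lambda:U\to E$. Choose a continuous function $\mu:S\to[0,1]$ that is supported in $U$ and equals $1$ on $M\times D^k$. The formulas
\begin{equation}\label{homotopies}
(1-t\mu)\varphi+t\mu\lambda\qquad\text{and}\qquad(1-t\mu)v_0+t\mu\lambda,\qquad 0\le t\le1,
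\end{equation}
define homotopies of maps $S\to J$ over $N$, starting at $\varphi$ and at $v_0$. They agree at $t=1$, because at each point of $S$ either $\mu=1$ or $\varphi=v_0$. Thus $\varphi$ is homotopic over $N$ to $v_0$, which factors through $\pi$. This homotopy is an extension of $\varphi$ to a map $\Phi:D\to J$ over $N$.

Next we desuspend $\Phi$. Define $p':E'\to N$ by
$$E'_x=\{\,g:D_x\to J_x\ \mid\ g=\varphi\text{ on }S_x\,\},$$
with the compact-open topology in local trivializations of $D$. Then $\sigma(x)=\Phi|_{D_x}$ is a section of $p'$. Moreover, $p'$ is a Serre fibration. Indeed, the pullback of $D$ to a cube is trivial, so a homotopy lifting problem for $p'$ and the cube $I^j$ is a relative homotopy lifting problem for the fibration $J\to N$ and the pair $(I^j\times D^{k+1},I^j\times S^k)$.

Define a map $\iota:E\to E'$ over $N$ by
$$\iota(e)(tz)=t\varphi(z)+(1-t)e,\qquad z\in S_{p(e)},\ 0\le t\le 1.$$
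By (c) and Proposition~\ref{freud}, it is a $(2c+1)$-equivalence on each fiber. By the exact homotopy sequences of $p$ and $p'$, it is itself a $(2c+1)$-equivalence. Since $N$ is a complex of dimension at most $2c+1$, there is a map $s:N\to E$ with $\iota s\simeq\sigma$ (see~\cite[Lemma 4.6]{H}). Then $ps=p'\iota s\simeq p'\sigma=\mathrm{id}_N$. Lifting this homotopy deforms $s$ to a section of $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $\cat N=q+1$ and $c=r(q+1)-2$. The hypothesis reads $n\le2c+1$; in particular $q\ge0$. The fibers of $G_q(N)\to N$ are $c$-connected by Subsection~\ref{ganea}. Suppose that $\cat M\le q$. Then $f$ lifts to $G_q(N)$ by Proposition~\ref{schwarz}, so $G_q(N)\to N$ has a section by Lemma~\ref{section}. Proposition~\ref{schwarz} now gives $\cat N\le q$, a contradiction.
\end{proof}

The argument applies equally to the sectional category $\secat p$ of a fibration, the least $q$ such that $p$ has sections over $q+1$ open sets covering the base.

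\begin{cor}
Let $f:M\to N$ be a degree one normal map, and let $p:E\to N$ be a Hurewicz fibration with nonempty $(r-2)$-connected fibers, $r\ge1$. If $n\le2r\secat p-3$, then $\secat(f^*p)=\secat p$.
\end{cor}

\begin{proof}
Local sections pull back, so $\secat(f^*p)\le\secat p$. For the reverse inequality, repeat the proofs of Proposition~\ref{schwarz} and Theorem~\ref{main} with $E$ in place of $PN$.
\end{proof}

In particular, \cite[Theorem 3.1]{Sc} holds without its assumptions that $n\ge5$ and that the surgery obstruction vanishes.

\begin{rmk}\label{PL}
Orientations and smooth structures enter only through Lemma~\ref{collapse}. For nonorientable manifolds, take degree one to mean that $f^*w_1(N)=w_1(M)$ and that $f$ preserves the twisted fundamental class. The proof is then unchanged, with $a$, $[M]$ and $[S]$ taken with coefficients in the orientation system of $N$ and its pullbacks.

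The PL version noted in~\cite{DSc} follows in the same way, with $\tau_M$, $\tau_N$, $\nu$ and $\eta$ regarded as topological microbundles. Here $\eta$ exists by~\cite[\S4]{M2} and is represented by an $\mathbb R^k$-bundle by~\cite{K}. After a trivial summand is added to $\eta$, the submanifold $M$ has a normal microbundle $\gamma$ satisfying~\eqref{normal}, by~\cite[\S5]{M2}. A further trivial summand makes $\gamma$ trivial. This provides the neighborhood $M\times\mathbb R^k$, and the rest of the proof applies as written.
\end{rmk}

\begin{thebibliography}{SST}

\bibitem[B]{B} W. Browder, \emph{Surgery on Simply-Connected Manifolds}, Springer, 1972.

\bibitem[DSa]{DSa} A. Dranishnikov, R. Sadykov, The Lusternik--Schnirelmann category of a connected sum, Fund. Math. 251 (2020).

\bibitem[DSc]{DSc} A. Dranishnikov, J. Scott, Surgery approach to Rudyak's conjecture, arXiv:2008.06002.

\bibitem[FV]{FV} L. Fern\'andez Su\'arez, L. Vandembroucq, Q-topological complexity, arXiv:1701.05845.

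\bibitem[H]{H} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem[K]{K} J. M. Kister, Microbundles are fibre bundles, Ann. of Math. 80 (1964), 190--199.

\bibitem[KW]{KW} J. R. Klein, E. B. Williams, Homotopical intersection theory, I, arXiv:math/0512479.

\bibitem[M1]{M1} J. Milnor, Construction of universal bundles, II, Ann. of Math. 63 (1956), 430--436.

\bibitem[M2]{M2} J. Milnor, Microbundles, Part I, Topology 3, Suppl. 1 (1964), 53--80.

\bibitem[Ru1]{Ru1} Yu. Rudyak, On category weight and its applications, Topology 38 (1999), 37--55.

\bibitem[Ru2]{Ru2} Yu. Rudyak, Maps of degree 1 and Lusternik--Schnirelmann category, Topology Appl. 221 (2017), 225--230.

\bibitem[SST]{SST} H. Scheerer, D. Stanley, D. Tanr\'e, Fibrewise construction applied to Lusternik--Schnirelmann category, Israel J. Math. 131 (2002), 333--359.

\bibitem[Sch]{Sch} A. Schwarz, The genus of a fibered space, Amer. Math. Soc. Transl. (2) 55 (1966), 49--140.

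\bibitem[Sc]{Sc} J. Scott, Surgery applications to a generalized Rudyak conjecture, arXiv:2109.08011.

\bibitem[V]{V} L. Vandembroucq, Fibrewise suspension and Lusternik--Schnirelmann category, Topology 41 (2002), 1239--1258.

\end{thebibliography}
\end{document}
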